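\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\oH}{\overline{H}}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

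\title[An optimal vanishing result for twisted cohomology]{An optimal vanishing result for the first twisted cohomology and line arrangements with triple points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bailet, Dimca and Yoshinaga proved that the first cohomology of a rank one local system vanishes if the local system is non-resonant along a divisor with affine complement. We show that it is enough to assume that every rational function regular along this divisor is constant, and that this condition is also necessary. It may hold for negative definite curves on a surface. As an application, we compute the cohomology of every complex rank one local system on the complement of a line arrangement with at most triple points. The characteristic varieties of such an arrangement are determined by its intersection lattice.
\end{abstract}

\maketitle

\section{Introduction}

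In this paper we find the exact hypothesis under which the vanishing theorem of Bailet, Dimca and Yoshinaga holds, see Theorem \ref{thm:main}. Let $S$ be a smooth proper complex variety of dimension at least two, let $D'\subset D$ be reduced divisors, and let $\LL$ be a complex rank one local system on $U=S\smallsetminus D$. By \cite[Theorem 4.1]{BDY}, which builds on \cite{CDO}, one has $H^1(U,\LL)=0$ under three conditions:
\begin{itemize}
\item[(i)] $D$ has normal crossings at every point of $D'$;
\item[(ii)] the monodromy of $\LL$ around each component of $D'$ is not $1$;
\item[(iii)] $S\smallsetminus D'$ is affine.
\end{itemize}
We replace (iii) by the condition
\begin{itemize}
\item[(iii$^*$)] every rational function on $S$ which is regular at all points of $D'$ is constant.
\end{itemize}
Such a divisor $D'$ will be called \emph{thick}. Under (ii) and (iii$^*$) alone, we prove that a class in $H^1(U,\LL)$ is zero if it is locally zero along $D'$. Conversely, whenever (iii$^*$) fails, there are $D$ and $\LL$ which satisfy (i) and (ii) after blowing up, and for which $H^1(U,\LL)$ is as large as we please.

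Thick divisors are studied in section 2. On a surface, a divisor is thick if some combination of its components has positive square. This is the setting of Nori's weak Lefschetz theorem \cite{No}. But negative definite curves can be thick too, and thickness is not a numerical property, see Example \ref{ex:cubic}. Our result is also not a Lefschetz theorem for fundamental groups: Example \ref{ex:kuga} shows that it fails in rank two, and in rank one over finite fields. The proof uses the Albanese variety, as in Ramanujam's work \cite{Ra}, together with the structure of characteristic varieties \cite{Ar,ACM}.

The notation for line arrangements is fixed in section 3, and the vanishing result is proved in section 4. For line arrangements, the closest earlier improvements of \cite{BDY} are due to Xie \cite{Xie} and to Xie, Yu and Zheng \cite{XYZ}. Xie gave a linear criterion for non-resonance, valid in all dimensions, and removed the extra assumption from \cite[Proposition 4.3]{BDY}. Xie, Yu and Zheng used the Hodge index theorem to get a quadratic criterion for the local systems attached to the Milnor fiber. They deduced that for an essential arrangement the monodromy eigenvalues on $H^1$ have order at most five. Proposition \ref{prop:lines} contains both criteria in the plane, for all rank one local systems. It also gives criteria which depend on the position of the resonant points rather than on their number, see Corollary \ref{cor:lines}.

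In the last section we assume that the resonant points of a line arrangement $\A$ are triple points. For every non-trivial rank one local system $\LL$ on the complement $M(\A)$ we prove that
\[
\dim H^1(M(\A),\LL)=\min\{\nu(\LL),2\},
\]
where $\nu(\LL)$ is the number of $3$-nets in $\A$ from which $\LL$ is pulled back, see Theorem \ref{thm:triple}. For the local systems attached to the Milnor fiber, this is due to Papadima and Suciu \cite{PS}, following Libgober \cite{Li12}, and we use their result in that case. It follows that, for arrangements with at most triple points, the characteristic varieties and the Betti numbers of all finite abelian covers are combinatorial, and that the first characteristic variety has no translated components. We do not treat higher cohomology groups in Theorem \ref{thm:main}, and we do not decide whether Milnor monodromy of order five exists.

\section{Thick subsets of smooth proper varieties}

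Varieties are irreducible and defined over $\C$. Neighborhoods are taken in the classical topology, and local systems are complex, unless stated otherwise. In this section $S$ is a smooth proper variety of dimension at least two.

\begin{definition}
A Zariski closed subset $Z\subsetneq S$ is \emph{thick} if every rational function on $S$ which is regular at all points of $Z$ is constant.
\end{definition}

\begin{lemma}\label{lem:thick}
\begin{enumerate}
\item If $Z$ meets every prime divisor of $S$, then $Z$ is thick. This holds in particular if $S\smallsetminus Z$ is affine.
\item Let $\pi:X\to S$ be a surjective, generically finite morphism of smooth proper varieties. Then $Z$ is thick if and only if $\pi^{-1}(Z)$ is thick.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A non-constant function $\varphi$ regular along $Z$ takes finitely many values on $Z$. For any other value $c$, the zero divisor of $\varphi-c$ is disjoint from $Z$.

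(2) Assume that $Z$ is thick and that $\varphi$ is regular along $\pi^{-1}(Z)$. As $\pi$ is proper, $\varphi$ is integral over $\OO_{S,x}$ for each $x\in Z$. These rings are normal, so the coefficients of the minimal polynomial of $\varphi$ over $\C(S)$ are regular along $Z$. They are therefore constant, and so is $\varphi$. The converse is clear.
\end{proof}

\begin{lemma}\label{lem:surface}
Let $S$ be a surface and let $Z\subset S$ be a curve which is not thick.
\begin{enumerate}
\item There is a pencil without fixed components whose general member $C$ is disjoint from $Z$.
\item Every real divisor $E$ supported on $Z$ satisfies $E^2\le0$.
\item If $E^2=0$ for some such $E\ne0$, then $Z$ is contained in the fibers of a morphism with connected fibers from $S$ onto a smooth curve.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take the pencil defined by a non-constant function regular along $Z$. Since $C^2\ge0$ and $C\cdot E=0$, the Hodge index theorem gives (2). In (3), write $E=E_+-E_-$ with $E_\pm$ effective and without common components. By (2) we get $E_+^2=E_-^2=0$. One of these divisors is non-zero, so the index theorem forces $C^2=0$. The pencil is then free of base points, and we take its Stein factorization.
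\end{proof}

\begin{example}\label{ex:cubic}
Blow up $3k$ distinct points $p_i$ on a smooth plane cubic $F=0$, where $k\ge4$. The strict transform $Z$ of the cubic has $Z^2=9-3k<0$. If the classes of the $p_i$ and of $\OO(1)$ are linearly independent in $\Pic(Z)$, then every curve meets $Z$, as in \cite[Example V.5.7.3]{Har}. Hence $Z$ is thick. If instead the $p_i$ are cut out by a form $K$ of degree $k$, then $FG/K$ is regular along $Z$ for any form $G$ of degree $k-3$, and $Z$ is not thick.
\end{example}

For a smooth quasi-projective variety $U$, let $V_k(U)$ be the set of rank one local systems $\LL$ with $\dim H^1(U,\LL)\ge k$. A \emph{torsion coset} is a translate of a subtorus of the character group by a point of finite order. We recall the following refinement of Arapura's theorem \cite{Ar}, see \cite[Theorem 1]{ACM} and \cite{BW}.

\begin{proposition}\label{prop:ACM}
The set $V_k(U)$ is a finite union of torsion cosets. If $\LL\in V_k(U)$ has infinite order and $k\ge1$, then there are a surjective orbifold morphism $\rho:U\to B$ onto an orbifold curve and a character $\LL_0$ of $\pi_1^{\rm orb}(B)$ such that $\LL=\rho^*\LL_0$ and $\dim H^1(\pi_1^{\rm orb}(B),\LL_0)\ge k$.
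\end{proposition}

We also use two standard facts. A dominant morphism of smooth varieties induces a map of fundamental groups whose image has finite index. A homomorphism of groups whose image has finite index induces an injection on $H^1$ with coefficients in any complex representation.

\begin{proposition}\label{prop:inj}
Let $Z\subset S$ be thick, let $W$ be an open neighborhood of $Z$, and let $\LL$ be a rank one local system on a dense Zariski open subset $U\subset S$. Then the restriction $H^1(U,\LL)\to H^1(W\cap U,\LL)$ is injective.
\end{proposition}

\begin{proof}
Restriction to a smaller Zariski open subset is injective on $H^1$. By Lemma \ref{lem:thick} (2), we may therefore assume that $S$ is projective, that $S\smallsetminus U$ is a simple normal crossing divisor, and that $Z=\bigcup Z_i$ is a union of some of its components.

\medskip\noindent{\bf Case 1.} Assume that $\LL$ has finite order. Pull-back to a finite cover is injective on cohomology, so by Lemma \ref{lem:thick} (2) again we may take $\LL=\C$.

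Let $A$ be the cokernel of $\prod\Alb(Z_i)\to\Alb(S)$. The Albanese map induces $a:S\to A$, and the set $a(Z)$ is finite. If $A\ne0$, then $a(S)$ is a projective variety of positive dimension. It has a non-constant rational function regular along $a(Z)$, which contradicts thickness. Thus $A=0$. It follows that $H^1(S,\C)\to\bigoplus H^1(Z_i,\C)$ is injective and, by duality, that $\Pic^0(S)\to\prod\Pic^0(Z_i)$ has finite kernel.

The kernel of the restriction map is defined over $\Q$. So let $\xi\in H^1(U,\Z)$ vanish on $W\cap U$, and consider its \emph{residue divisor}
\[
R(\xi)=\sum_Y\xi(\gamma_Y)\,Y,
\]
where $Y$ runs over the components of $S\smallsetminus U$ and $\gamma_Y$ is a meridian of $Y$. By the Gysin sequence, $R(\xi)$ is homologous to zero, and $R(\xi)=0$ exactly when $\xi$ extends to $S$. A component which meets $W$ has a meridian in $W\cap U$, so $R(\xi)$ is disjoint from $Z$. Hence $\OO(R(\xi))\in\Pic^0(S)$ is trivial on every $Z_i$, and has finite order. A positive multiple of $R(\xi)$ is then the divisor of a function regular along $Z$, and thickness gives $R(\xi)=0$. The extension of $\xi$ to $S$ vanishes on $W\cap U$, hence on $W$, hence on each $Z_i$. Therefore $\xi=0$.

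\medskip\noindent{\bf Case 2.} Assume that $\LL$ has infinite order and that $k=\dim H^1(U,\LL)\ge1$. Take $\rho$ and $\LL_0$ as in Proposition \ref{prop:ACM}. After further blow-ups, $\rho$ extends to a morphism from $S$ to the smooth completion $\overline B$ of $B$. As $Z$ is thick, its image is not finite, so some $Z_i$ dominates $\overline B$.

Let $B^\circ\subset B$ be the complement of the orbifold points. Let $Z_i^\circ$ be a dense Zariski open subset of $Z_i$ which maps to $B^\circ$ and meets no other component of $S\smallsetminus U$. The image of $\pi_1(Z_i^\circ)$ has finite index in $\pi_1(B^\circ)$. Loops in $Z_i^\circ$ can be pushed into $W\cap U$ without changing their images in $\pi_1(B^\circ)$. So the fundamental group of a connected component of $W\cap U$ maps onto a subgroup of finite index in $\pi_1^{\rm orb}(B)$. Consequently the composition
\[
H^1(\pi_1^{\rm orb}(B),\LL_0)\longrightarrow H^1(U,\LL)\longrightarrow H^1(W\cap U,\LL)
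\]
is injective. The first space has dimension at least $k$, so the first arrow is bijective and the second is injective.
\end{proof}

\section{Line arrangements, local systems and nets}\label{sec:arr}

Let $\A$ be a line arrangement in $\PP^2$, and let $\LL$ be a non-trivial rank one local system on its complement $M(\A)$. Write $t_H$ for the monodromy around $H\in\A$, and put $t_p=\prod_{H\ni p}t_H$. Following \cite{BDY}, we denote by $T_{=1}$ the set of \emph{resonant points}, that is, of points $p$ of multiplicity at least three with $t_p=1$. Some of the $t_H$ may be equal to $1$, and we set
\[
\A^*=\{H\in\A: t_H\ne1\},\qquad T^*=T_{=1}\cap\bigcup_{H\in\A^*}H.
\]
Each point of $T^*$ lies on at least two lines of $\A^*$.

Let $S$ be the blow-up of $\PP^2$ at $T^*$, with exceptional curves $E_p$, and let $\oH$ be the strict transform of $H$. We denote by $D$ the reduced total transform of $\A$ and put $D'=\sum_{H\in\A^*}\oH$. Here and below, $B_x$ is a small open ball centered at a point $x$.

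\begin{lemma}\label{lem:local}
For every $x\in D'$ one has $H^1(B_x\smallsetminus D,\LL)=0$.
\end{lemma}

\begin{proof}
If a central element $z$ of a group acts on a module in such a way that $z-1$ is invertible, then the cohomology of this module vanishes. If $D$ has normal crossings at $x$, we take for $z$ a meridian of a component of $D'$. Otherwise $x$ is a multiple point of $\A$ with $t_x\neq1$, and we take the loop around $x$ in a general line through $x$.
\end{proof}

\begin{definition}
A \emph{net} in $\A$ is an unordered triple of disjoint non-empty subsets $\B_1,\B_2,\B_3\subset\A$, called classes, with the following property. Every intersection point of two lines from different classes, called a base point, lies on exactly one line of each class. It is an \emph{$\LL$-net} if there are $s_1,s_2,s_3\in\C^\times$ with $s_1s_2s_3=1$ such that $t_H=s_i$ for $H\in\B_i$, and $t_H=1$ for all the other lines of $\A$. The number of $\LL$-nets is denoted by $\nu(\LL)$.
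\end{definition}

Three concurrent lines form a net. The number $\nu(\LL)$ depends only on the intersection lattice and on the $t_H$. The next fact is well known, see for instance \cite{FY}.

\begin{lemma}\label{lem:net}
The classes of an $\LL$-net have the same cardinality and form three members of a pencil. This pencil defines a map $\phi:M(\A)\to\PP^1\smallsetminus\{b_1,b_2,b_3\}$ with $\LL=\phi^*\LL_0$ for some $\LL_0$. The image of $\phi^*$ in $H^1(M(\A),\LL)$ has dimension one.
\end{lemma}

\begin{proof}
A line of one class defines a bijection between the other two. The unions of the lines of $\B_1$ and of $\B_2$ meet transversally, at points lying on $\B_3$. Noether's theorem then gives the pencil. Let $\LL_0$ have monodromy $s_i$ around $b_i$. It is non-trivial, so its $H^1$ has dimension one, and $\phi^*$ is injective since $\phi$ is dominant.
\end{proof}

\section{The optimal vanishing result}

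We return to a smooth proper variety $S$ of dimension at least two, with non-zero reduced divisors $D'\subset D$ and $U=S\smallsetminus D$. Conditions (i) and (ii) are those of the Introduction.

\begin{lemma}\label{lem:glue}
Let $\LL$ be a local system on $U$ with $H^0(B_x\smallsetminus D,\LL)=0$ for all $x\in D'$. If $\xi\in H^1(U,\LL)$ vanishes on $B_x\smallsetminus D$ for all $x\in D'$, then it vanishes on $W\smallsetminus D$ for some neighborhood $W$ of $D'$.
\end{lemma}

\begin{proof}
Let $j:U\to S$ be the inclusion. Since $D'$ is compact and $(j_*\LL)|_{D'}=0$, we have
\[
\varinjlim_W H^1(W\smallsetminus D,\LL)=\HH^1\bigl(D',(Rj_*\LL)|_{D'}\bigr)=H^0\bigl(D',(R^1j_*\LL)|_{D'}\bigr).
\]
The image of $\xi$ in the last group has zero germ at every point.
\end{proof}

Here is our main result. The comparison of global and local groups in its first part is in the spirit of Libgober's divisibility theorem \cite{Li82}.

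\begin{theorem}\label{thm:main}
Let $S$ be a smooth proper complex variety of dimension at least two, and let $D'$ be a non-zero reduced divisor on $S$.
\begin{enumerate}
\item Assume that $D'$ is thick. Let $D\supset D'$ be a reduced divisor and let $\LL$ be a rank one local system on $U=S\smallsetminus D$ satisfying {\rm(ii)}. Then the map
\[
H^1(U,\LL)\longrightarrow\prod_{x\in D'}H^1(B_x\smallsetminus D,\LL)
\]
is injective. If {\rm(i)} holds as well, then $H^1(U,\LL)=0$.
\item Assume that $D'$ is not thick. Then for every $k$ there are $D\supset D'$ and a rank one local system $\LL$ on $U=S\smallsetminus D$ satisfying {\rm(ii)}, such that $H^1(B_x\smallsetminus D,\LL)=0$ for all $x\in D'$, but $\dim H^1(U,\LL)\ge k$. Moreover, the reduced total transforms of $D'$ and $D$ on an embedded resolution of $D$ satisfy {\rm(i)} and {\rm(ii)}.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By (ii), the groups $H^0(B_x\smallsetminus D,\LL)$ vanish for $x\in D'$. Injectivity now follows from Lemma \ref{lem:glue} and Proposition \ref{prop:inj}. Under (i) the local fundamental groups are abelian, and the local groups $H^1$ vanish as in the proof of Lemma \ref{lem:local}.

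(2) Let $\varphi$ be non-constant and regular along $D'$. Increasing $k$ if needed, choose distinct numbers $c_0,\dots,c_k$ which include all the values of $\varphi$ on $D'$. Put $\psi=\prod(\varphi-c_j)$, and let $D$ be the support of the divisor of $\psi$. Then $D\supset D'$, and $\varphi$ is a dominant morphism from $U$ to $B=\C\smallsetminus\{c_0,\dots,c_k\}$. Choose $t\in\C^\times$ of infinite order. Let $\LL_0$ be the local system on $B$ with monodromy $t$ around each $c_j$, and set $\LL=\varphi^*\LL_0$. Then
\[
\dim H^1(U,\LL)\ge\dim H^1(B,\LL_0)=k.
\]

Let $\sigma$ be an embedded resolution of $D$ which is an isomorphism over $U$. The function $\psi$ is regular near $D'$ and vanishes on $D'$. So it has some order $a>0$ along each component of $\sigma^{-1}(D')$, and the monodromy around this component is $t^a\ne1$. Thus (i) and (ii) hold on the resolution. In particular the local groups $H^0$ and $H^1$ vanish along $\sigma^{-1}(D')$. By proper base change, they vanish along $D'$.
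\end{proof}

By Lemma \ref{lem:thick} (1), the first part contains \cite[Theorem 4.1]{BDY}. It extends to some local systems of higher rank.

\begin{corollary}
Assume that $D'$ is thick and that {\rm(i)} holds. Let $\LL$ be a local system of finite rank on $U$ with virtually solvable monodromy group. If $1$ is not an eigenvalue of the monodromy around any component of $D'$, then $H^1(U,\LL)=0$.
\end{corollary}

\begin{proof}
The hypotheses pass to subquotients, so we may assume that $\LL$ is irreducible. By the theorems of Lie--Kolchin and Clifford, $\LL$ becomes a direct sum of rank one local systems on a finite cover of $U$. The local groups $H^0$ and $H^1$ vanish along $D'$, so every class vanishes near $D'$ by Lemma \ref{lem:glue}. Its pull-back to the cover is zero by Lemma \ref{lem:thick} (2) and Proposition \ref{prop:inj}. Hence the class is zero.
\end{proof}

Some restriction on the coefficients is needed.

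\begin{example}\label{ex:kuga}
Let $\Lambda$ be a maximal order in an indefinite quaternion division algebra over $\Q$, and let $\ell$ be an odd prime. Let $\Gamma$ be the group of elements of $\Lambda$ of reduced norm one which are congruent to $1$ modulo $\ell$. It uniformizes a compact Shimura curve. This curve carries a smooth projective family $Y$ of abelian surfaces with $\pi_1(Y)=\Lambda\rtimes\Gamma$, see \cite[Chapter 9]{BL}.

Let $S$ be the quotient by $\pm1$ of the blow-up of $Y$ along the $2$-torsion. It is a smooth projective threefold. Let $D$ be the image of the exceptional divisor, and let $D'$ be its component over the zero section. Then $D$ is smooth and
\[
\pi_1(U)=\Lambda\rtimes(\Gamma\times\{\pm1\}),
\]
with $-1$ a meridian of $D'$. For a field $K$, this group acts on $\Lambda\otimes K$ by affine transformations without a common fixed point. Thus $H^1(U,\Lambda\otimes K)\ne0$, the coefficients being given by the linear part of the action. Now $\Lambda\otimes\C$ is a sum of two local systems of rank two, and $\Lambda\otimes\FF_\ell$ is a sum of four local systems of rank one. All of them have monodromy $-1$ around $D'$.

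Nevertheless $D'$ is thick. A function regular along $D'$ gives an even rational function $\varphi$ on $Y$, regular along the zero section, where it takes a constant value $c_0$. Suppose that $\varphi$ is not constant. For $c\ne c_0$, the member $Y_c$ of the pencil of $\varphi$ is symmetric and misses the zero section. The theorem of the cube gives $[n]^*\OO(Y_c)\cong\OO(n^2Y_c)$. So every irreducible torsion multisection has intersection number zero with $Y_c$, and is either contained in $Y_c$ or disjoint from it.

Over a small disc, $Y$ is the union of the holomorphic sections with constant coordinate in $(\Lambda\otimes\R)/\Lambda$, and the torsion sections are dense among them. By Hurwitz's theorem, each of these sections is also either contained in $Y_c$ or disjoint from it. Hence the restriction of $\varphi$ to a fiber is $\Gamma$-invariant. A hyperbolic element of $\Gamma$ acts ergodically on this torus, so $\varphi=c_0$, a contradiction.
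\end{example}

We now apply Theorem \ref{thm:main} to line arrangements, with the notation of section \ref{sec:arr}.

\begin{proposition}\label{prop:lines}
Assume that $H^1(M(\A),\LL)\ne0$. Then there is a plane curve $C$ of some degree $d\ge1$, containing no line of $\A^*$, whose multiplicities $m_p$ at the points $p\in T^*$ satisfy $\sum m_p^2\le d^2$ and which cuts out on each $H\in\A^*$ the divisor $\sum_{p\in H\cap T^*}m_p\,p$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:local} and Theorem \ref{thm:main}, the divisor $D'$ is not thick. Let $C$ be the image of a general member of the pencil in Lemma \ref{lem:surface}. This member is the strict transform of $C$. It is disjoint from $D'$ and has non-negative square.
\end{proof}

The equalities $\sum_{p\in H}m_p=d$ recover \cite[Theorem 1.4]{Xie} for line arrangements with $\A^*=\A$. In general, a curve $C$ as above shows that the divisor $D'$ cannot support an ample class. More precise consequences are the following.

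\begin{corollary}\label{cor:lines}
One has $H^1(M(\A),\LL)=0$ in each of the following cases.
\begin{enumerate}
\item There are real numbers $x_H$, for $H\in\A^*$, with
\[
\Bigl(\sum_Hx_H\Bigr)^2>\sum_{p\in T^*}\Bigl(\sum_{H\ni p}x_H\Bigr)^2.
\]
\item Some line of $\A^*$ contains exactly one resonant point $p$, and some line of $\A^*$ does not pass through $p$.
\item The lines $x=0$, $y=0$, $z=0$ belong to $\A^*$, the vertices of their triangle are not resonant, and there is an absolute value on $\C$ such that $|u_p|<1$ for all the resonant points $p$ on the triangle. Here $u_p$ is the value at $p$ of $y/z$, $z/x$ or $x/y$ respectively.
\item There is no non-zero map $\lambda$ from the set of resonant flats, that is, of points of $T_{=1}$ and lines of $\A\smallsetminus\A^*$, to $\Z_{\ge0}$ for which $\sum_{F\subset H}\lambda(F)$ is independent of $H\in\A$.
\end{enumerate}
\end{corollary}

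\begin{proof}
Suppose that $H^1(M(\A),\LL)\neq0$, and take $C$ as in Proposition \ref{prop:lines}.

(1) We have $d\sum x_H=\sum_pm_p\sum_{H\ni p}x_H$. This contradicts the Cauchy--Schwarz inequality.

(2) The first line gives $m_p=d$, so all the other $m_q$ are zero. The second line then gives $d=0$.

(3) Let $F=0$ be an equation of $C$. It does not vanish at the vertices. The product of the numbers $(-u_p)^{m_p}$ on the side $x=0$ equals $F(0,0,1)/F(0,1,0)$. Multiplying the three formulas of this type, we get Carnot's relation $\prod(-u_p)^{m_p}=1$, which is impossible.

(4) Put $\lambda(p)=m_p$ on $T^*$, and $\lambda=0$ at the other resonant points. For $H\notin\A^*$ put $\lambda(H)=d-\sum_{p\in H\cap T^*}m_p$. This is non-negative because the strict transform of $C$ is nef. All the sums in (4) are then equal to $d$.
\end{proof}

For the local systems attached to the Milnor fiber, case (1) is \cite[Theorem 1.5]{XYZ}. Case (2) is \cite[Theorem 1.5]{Xie}, and case (4) is the plane case of \cite[Theorem 1.4]{Xie}. Case (3) puts no bound on the number of resonant points on the lines.

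\section{Line arrangements with triple points}

We keep the notation of section \ref{sec:arr} and write $M=M(\A)$. In the next statement the non-resonant points may have any multiplicity.

\begin{theorem}\label{thm:triple}
Let $\LL$ be a non-trivial rank one local system on $M$, and assume that every point of $T^*$ is a triple point of $\A$. Then $\nu(\LL)\in\{0,1,3,4\}$ and
\[
\dim H^1(M,\LL)=\min\{\nu(\LL),2\}.
\]
If $\nu(\LL)=3$ then $\LL$ has order two, and if $\nu(\LL)=4$ then $\LL$ has order three.
\end{theorem}

We first reduce to the case of finite order. Consider the conditions $t_H=1$, $t_p=1$, $\dim H^1\ge k$, and the condition that a given net be an $\LL$-net. By Proposition \ref{prop:ACM}, each of them defines a finite union of torsion cosets, and only finitely many sets arise in this way. Let $P$ be the smallest torsion coset containing $\LL$. A condition which holds for $\LL$ holds on all of $P$, and any other condition defines a proper closed subset of $P$. The torsion points are Zariski dense in $P$, so one of them satisfies exactly the same conditions as $\LL$. If $\LL$ has infinite order, we can take this point of order greater than three.

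So let $\LL$ have finite order, and let $G$ be its monodromy group. The local system extends to $S\smallsetminus D'$, where it defines an \'etale $G$-cover. Normalize $S$ in this cover and resolve the singular points equivariantly. We obtain a smooth projective surface $X\to S$. If $X^\circ$ is the preimage of $M$, then $H^1(M,\LL)$ is the eigenspace $H^1(X^\circ,\C)_\chi$ for a faithful character $\chi$ of $G$.

Call a line $H\in\A\smallsetminus\A^*$ \emph{special} if $\oH\cap D'=\emptyset$, and let $\Sigma$ be the set of special lines. A special line meets the lines of $\A^*$ only at points of $T^*$. Each of these points lies on exactly two lines of $\A^*$, which have inverse monodromies, and on no other special line. So if $\Sigma\ne\emptyset$, then $|\A^*|=2d$ for some $d$, and
\[
\oH^2=1-d,\qquad \oH\cdot\oH'=1\qquad\text{for distinct }H,H'\in\Sigma.
\]
The linear system in the next lemma is given by the twisted intersection matrix of Artal Bartolo \cite{AB}.

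\begin{lemma}\label{lem:res}
There is an exact sequence
\[
0\longrightarrow H^1(X,\C)_\chi\longrightarrow H^1(M,\LL)\stackrel{r}{\longrightarrow}\C^\Sigma,
\]
and there are $\zeta_{HH'}\in\chi(G)$ such that every vector in the image of $r$ satisfies
\begin{equation}\label{eq:res}
(d-1)\,r_H=\sum_{H'\in\Sigma,\ H'\ne H}\zeta_{HH'}\,r_{H'}\qquad\text{for all }H\in\Sigma.
\end{equation}
\end{lemma}

\begin{proof}
Let $\xi\in H^1(X^\circ,\C)_\chi$. Its residue divisor $R(\xi)$ is homologous to zero and is an eigenvector for $G$ with faithful character. So a component with non-trivial stabilizer has coefficient zero. This applies to the components dominating $\oH$ for $H\in\A^*$, which have non-trivial inertia. It also applies to those dominating a curve $E_p$ or a line of $\A\smallsetminus(\A^*\cup\Sigma)$, since $\LL$ is non-trivial on the complement of $D'$ in such a curve.

The exceptional curves of $X\to S$ are disjoint from the preimages of the special lines, and their intersection form is negative definite. Hence their coefficients vanish too, and $R(\xi)$ is supported over the special lines.

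For $H\in\Sigma$, the preimage of $\oH$ consists of $|G|$ disjoint copies of $\oH$. Choose one copy $Y_H$ and let $r_H$ be its coefficient in $R(\xi)$. Then $r(\xi)=0$ exactly when $\xi$ extends to $X$. For $H'\ne H$, exactly one copy of $\oH'$ meets $Y_H$. The relation $R(\xi)\cdot Y_H=0$ is therefore \eqref{eq:res}.
\end{proof}

\begin{lemma}\label{lem:forms}
Assume that $t_H$ is not a constant cube root of unity on $\A^*$. Then there is at most one $\LL$-net whose classes partition $\A^*$. The space $H^1(X,\C)_\chi$ has dimension at most one, and it is zero if there is no such net.
\end{lemma}

\begin{proof}
For such a net the $s_i$ are not all equal, so some value is taken on exactly one class. This set of lines is then a class of any other such net. The base points are its intersections with the remaining lines of $\A^*$. Two of the remaining lines lie in different classes exactly when they meet at a base point. This proves uniqueness.

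By the Hodge decomposition and Lemma \ref{lem:net}, it is enough to prove the following claim: \emph{a non-zero holomorphic $1$-form $\omega$ on $X$ with character $\chi$ or $\overline\chi$ is pulled back by the pencil of an $\LL$-net partitioning $\A^*$.} Replacing $\LL$ by its dual if needed, we may assume that the character is $\chi$.

\medskip\noindent{\bf Step 1.} We regard $\omega$ as a multivalued form on $S\smallsetminus D'$. It is multiplied by $\exp(2\pi ie_H)$ around $\oH$, where $0<e_H<1$ for $H\in\A^*$. Let $p\in T^*$ lie on $k\in\{2,3\}$ lines of $\A^*$. Choose a coordinate $z$ on $E_p$ in which the points $z_H=E_p\cap\oH$ are finite. Since $\omega$ is holomorphic on $X$, we have
\[
\omega|_{E_p}=g(z)\prod_{H\in\A^*,\,H\ni p}(z-z_H)^{e_H-1}\,dz
\]
for a polynomial $g$. If $g\neq0$, regularity at infinity gives $\deg g+\sum e_H\le k-2$. The sum $\sum e_H$ is a positive integer. Hence, if $T_\omega$ denotes the set of $p\in T^*$ with $\omega|_{E_p}\ne0$, then
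\begin{equation}\label{eq:exp}
k=3,\qquad \sum_{H\ni p}e_H=1,\qquad g\text{ is constant}\qquad\text{for all }p\in T_\omega.
\end{equation}

\medskip\noindent{\bf Step 2.} Let $S_\omega$ be the blow-up of $\PP^2$ at $T_\omega$ only. Let $D'_\omega$ and $D_\omega$ be the strict and the reduced total transforms of $\A^*$. For the rest of this proof, $\oH$ and $E_p$ are taken on $S_\omega$.

The class of $\omega$ in $H^1(M(\A^*),\LL)$ is non-zero, but it is locally zero along $D'_\omega$. Indeed, away from $T^*\smallsetminus T_\omega$ the local groups vanish, as in Lemma \ref{lem:local}. For $p\in T^*\smallsetminus T_\omega$, the local complement is a punctured disc bundle over the punctured exceptional curve of $p$ in $S$. The form $\omega$ extends to the disc bundle and restricts to zero on the zero section, so its local class is zero.

By Theorem \ref{thm:main}, $D'_\omega$ is not thick. Consider
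\[
E=\sum_{H\in\A^*}\Bigl(e_H-\frac13\Bigr)\oH,
\]
which is non-zero by assumption. By \eqref{eq:exp}, $E$ is the pull-back of a $\Q$-divisor on $\PP^2$. Lemma \ref{lem:surface} shows that the latter has degree zero, and that $D'_\omega$ lies in the fibers of a morphism $f:S_\omega\to\PP^1$ with connected fibers. By Zariski's lemma \cite[III.8.2]{BHPV}, we have $E=\sum c_bF_b$, where $F_b=f^*(b)$. As $E$ has degree zero, at least two coefficients $c_{b_1},c_{b_2}$ are non-zero. The fibers $F_{b_1}$ and $F_{b_2}$ are supported on $D'_\omega$.

\medskip\noindent{\bf Step 3.} By Lemma \ref{lem:glue}, the class of $\omega$ vanishes near $D'_\omega$. So $\omega$ is exact, hence zero, on the preimage in $X$ of a general fiber close to $F_{b_1}$. It therefore comes from the curve in the Stein factorization of $X\to\PP^1$. In other words, $\omega=f^*\eta$ for a multivalued form $\eta$ on $\PP^1$. In a local coordinate $u$ at $b$, the form $\eta$ is a unit times $u^{a_b-1}du$ for some rational $a_b>0$, which we call its exponent.

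For $p\in T_\omega$, the map $E_p\to\PP^1$ has some degree $m_p>0$, since $\omega|_{E_p}\ne0$. At a point over $b$ with ramification index $\mu$, the exponent of $\omega|_{E_p}$ is $\mu a_b$. By \eqref{eq:exp}, this exponent is $e_H$ at $E_p\cap\oH$ and $1$ at every other point. Note that each $H\in\A^*$ contains a point of $T_\omega$, because $\oH^2\le0$.

Let $\oH$ have multiplicity $\mu_H$ in $F_{b_i}$, where $i=1,2$. Then $e_H=\mu_Ha_{b_i}$ and $e_H-\frac13=\mu_Hc_{b_i}$. Hence $\mu_H$ has the same value $\mu_i$ on all the components of $F_{b_i}$. The general member of the pencil of plane curves defined by $f$ is irreducible, so $\gcd(\mu_1,\mu_2)=1$. If $p\in T_\omega$ lies on $k_i$ lines of $F_{b_i}$, then
\[
m_p=\mu_1k_1=\mu_2k_2,\qquad k_1+k_2\le3.
\]
Up to symmetry, $(\mu_1,\mu_2)$ is therefore $(1,2)$ or $(1,1)$.

Suppose that $(\mu_1,\mu_2)=(1,2)$. Then $(k_1,k_2)=(2,1)$ and $m_p=2$ for every $p\in T_\omega$, so all of $D'_\omega$ lies in $F_{b_1}\cup F_{b_2}$. The double cover $E_p\to\PP^1$ has a branch point $b_3\ne b_1,b_2$, and $a_{b_3}=\frac12$. The monodromy of $\omega$ around each component of $F_{b_3}$ is trivial, so all these components have even multiplicity. Thus two members of the pencil are squares, and the general member is reducible. This is a contradiction.

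Hence $\mu_1=\mu_2=1$, and each $E_p$ maps isomorphically onto $\PP^1$. So $\eta$ has exactly three singular points $b_1,b_2,b_3$, and each $p\in T_\omega$ lies on one line over each of them. Let $\B_i$ be the set of lines of $\A^*$ over $b_i$. Then $e_H=a_{b_i}$ on $\B_i$. Lines in different classes have disjoint strict transforms, so they meet in $T_\omega$. Thus $\B_1,\B_2,\B_3$ form an $\LL$-net with pencil $f$, which proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:triple}]
We distinguish three cases.

\medskip\noindent{\bf Case 1.} There is no special line. By Lemma \ref{lem:res},
\[
H^1(M,\LL)=H^1(M(\A^*),\LL)=H^1(X,\C)_\chi.
\]
A class of an $\LL$-net with $s_i=1$ would consist of special lines, so every $\LL$-net partitions $\A^*$. If $t_H$ is not a constant cube root of unity on $\A^*$, then Lemmas \ref{lem:forms} and \ref{lem:net} give $\dim H^1(M,\LL)=\nu(\LL)\le1$.

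Otherwise $H^1(M(\A^*),\LL)$ is an eigenspace of the Milnor monodromy of $\A^*$, for an eigenvalue of order three. No point of $\A^*$ has multiplicity $6,9,12,\dots$. For such arrangements, Papadima and Suciu \cite[Theorem 1.6]{PS} prove that this eigenspace has dimension $\beta_3\in\{0,1,2\}$ and that exactly $(3^{\beta_3}-1)/2$ nets partition $\A^*$. This is our assertion.

\medskip
In the other two cases $\Sigma\ne\emptyset$. Then $t_H$ is not a constant cube root of unity on $\A^*$. Also, no $\LL$-net partitions $\A^*$. Indeed, two lines of $\A^*$ meeting on a special line would lie in the same class. This would give $s_1=s_2=s_3=-1$, contrary to $s_1s_2s_3=1$. So the map $r$ is injective by Lemma \ref{lem:forms}. Moreover, every $\LL$-net consists of two classes partitioning $\A^*$ and of $d$ special lines.

\medskip\noindent{\bf Case 2.} There is a special line, and $t=t_{H_0}\ne-1$ for some $H_0\in\A^*$. Let $\B_1$ and $\B_2$ be the sets of lines with monodromy $t$ and $t^{-1}$. They are disjoint, and a special line defines a bijection between them. Distinct special lines meet $H_0$ on distinct lines of $\B_2$. Hence $|\Sigma|\le|\B_2|\le d$.

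Apply \eqref{eq:res} to a coordinate of maximal modulus of a non-zero solution. We find that $|\Sigma|=d$ and that all the coordinates have the same modulus. In particular no coordinate vanishes, so $\dim H^1(M,\LL)\le1$. If this group is non-zero, then $\A^*=\B_1\cup\B_2$, and the $d$ special lines account for all the $d^2$ intersections of $\B_1$ with $\B_2$. Then $\B_1,\B_2,\Sigma$ is an $\LL$-net. It is the only possible one, so Lemma \ref{lem:net} gives $\dim H^1(M,\LL)=\nu(\LL)\le1$.

\medskip\noindent{\bf Case 3.} There is a special line, and $t_H=-1$ on $\A^*$. We reduce cocycles modulo two, in analogy with the use of $\FF_3$-cocycles in \cite{PS}. Let $\epsilon:\pi_1(M)\to\{\pm1\}$ be the monodromy of $\LL$, and let $Z^1$ be the group of integral cocycles for $\epsilon$. A cocycle $c$ defines an action $u\mapsto\epsilon(g)u+c(g)$ of $\pi_1(M)$ on $\R$. The cocycles which are complex coboundaries are the multiples of $c_0=(1-\epsilon)/2$. So $\Lambda=Z^1/\Z c_0$ is a lattice of rank $h=\dim H^1(M,\LL)$.

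Modulo two, $c$ is a homomorphism. It is determined by its values $\tau_H\in\FF_2$ on the meridians, and it vanishes only if $c\in2Z^1$. Thus $\Lambda/2\Lambda$ embeds in the quotient of $\FF_2^\A$ by the characteristic function of $\A^*$. By the proof of Lemma \ref{lem:res}, we have $\tau_H\equiv r_H(c)$ for $H\in\Sigma$, and $\tau_H=0$ outside $\A^*\cup\Sigma$.

Let $H_1,H_2\in\A^*$ meet at $p$. Their meridians act by reflections. If $p\notin T^*$, the local fundamental group has a central element acting by a reflection. The whole local group fixes the center of this reflection, so $\tau_{H_1}=\tau_{H_2}$. If $p\in T^*$, let $H\notin\A^*$ be the third line through $p$. The product of the three local meridians is central and acts by a translation. It commutes with a reflection, so it acts trivially, and $\tau_{H_1}+\tau_{H_2}=\tau_H$.

Suppose that $c$ is non-zero in $\Lambda/2\Lambda$. Then $\tau$ is not constant on $\A^*$, since otherwise it would vanish on $\Sigma$. The relations above show that
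\[
\{H\in\A^*:\tau_H=0\},\qquad\{H\in\A^*:\tau_H=1\},\qquad\{H\in\Sigma:\tau_H=1\}
\]
form an $\LL$-net, and this net determines $c$ in $\Lambda/2\Lambda$. Conversely, take an $\LL$-net with $\B_3\subset\Sigma$. Let the loops around $b_1$ and $b_2$ act by $u\mapsto-u$ and $u\mapsto1-u$, and pull this action back by the pencil. The resulting cocycle gives back the net. Therefore
\[
\nu(\LL)=2^h-1.
\]

It remains to show that $h\le2$. The residue vector $v$ of the cocycle just constructed has entries $\pm1$ on $\B_3$ and $0$ elsewhere. By \eqref{eq:res}, any solution $v$ with exactly $d$ non-zero entries, all equal to $\pm1$, satisfies $\zeta_{HH'}=v_Hv_{H'}$ for distinct $H,H'$ in its support. So two such solutions agree up to a common sign on the intersection of their supports.

Let $v,v'$ be the vectors of two distinct $\LL$-nets. The sum of their classes in $\Lambda/2\Lambda$ corresponds to a third net. Its vector $v''$ is supported on the symmetric difference of the supports of $v$ and $v'$. These two supports therefore have $d/2$ lines in common, and the standard scalar product is $\langle v,v'\rangle=\pm d/2$. After changing signs, $v-v'$ has entries $\pm1$ on the support of $v''$ and zero elsewhere, so that $v''=v-v'$. If $h\ge3$, let $w$ be the vector of a fourth net. Then all three terms of
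\[
\langle v'',w\rangle=\langle v,w\rangle-\langle v',w\rangle
\]
are equal to $\pm d/2$, which is absurd.
\end{proof}

\begin{corollary}\label{cor:triple}
Let $\A$ be an arrangement of $n\ge2$ lines with only double and triple points, and let $N$ be the number of nets in $\A$.
\begin{enumerate}
\item The dimensions of the groups $H^j(M,\LL)$ are determined by the intersection lattice and the $t_H$, for every rank one local system $\LL$.
\item The set $V_1(M)$ is the union of $\{1\}$ and of $N$ two-dimensional subtori. The set $V_2(M)\smallsetminus\{1\}$ consists of characters of order two or three, and $V_3(M)\subset\{1\}$.
\item Let $M_m$ be the cover of $M$ with group $H_1(M,\Z/m)$. Then
\[
b_1(M_m)=n-1+N(m^2-1)-a_m-2b_m,
\]
where $a_m$ and $b_m$ count the $\LL$ of order dividing $m$, with $\LL\ne1$, for which $\nu(\LL)=3$ and $\nu(\LL)=4$ respectively. These two numbers depend only on $m$ modulo $6$.
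\end{enumerate}
\end{corollary}

\begin{proof}
Theorem \ref{thm:triple} applies to every non-trivial $\LL$, and the Euler characteristic of $M$ is combinatorial. This gives (1). The characters for which a given net is an $\LL$-net form a two-dimensional subtorus, which gives (2). For (3), sum $\dim H^1(M,\LL)$ over all $\LL$ of order dividing $m$.
\end{proof}

\begin{example}
Let $g$ be a point of order $45$ on a smooth plane cubic, with a flex as origin. Let $\A$ consist of the $15$ lines $H_a$ dual to the points $(3a+1)g$, for $a\in\Z/15$. Three distinct lines $H_a,H_b,H_c$ are concurrent exactly when $a+b+c=-1$. So every line contains six triple points and two double points. Put $t_{H_a}=\exp(2\pi i(3a+1)/15)$. These numbers are different from $1$, their product is $1$, and all the triple points are resonant.

The intersection matrix of $D'$ has diagonal entries $-5$ and two entries $1$ in each row, so it is negative definite. Hence cases (1) and (2) of Corollary \ref{cor:lines} do not apply, and the map $\lambda=1$ rules out case (4). But $t_H$ takes five values, so $\nu(\LL)=0$, and $H^1(M,\LL)=0$ by Theorem \ref{thm:triple}.
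\end{example}

\begin{remark}
The value $\nu(\LL)=3$ occurs for four general lines with monodromy $-1$, together with their three diagonals. The value $\nu(\LL)=4$ occurs for the Ceva arrangement $(x^3-y^3)(y^3-z^3)(x^3-z^3)=0$. Corollary \ref{cor:triple} (2) fails as soon as one quadruple point is allowed. Indeed, the deleted $B_3$ arrangement has a single quadruple point and none of higher multiplicity, and Suciu \cite{Su} found a translated component in its first characteristic variety.
\end{remark}

\end{document}
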